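\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[noend, ruled, noline]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newcommand{\pavscore}{\mathrm{pav\text{-}sc}}
\newcommand{\aver}[1]{\mathrm{avs}_{#1}}
\newcommand{\gain}{\mathrm{gain}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\Rcov}{\calR_{\mathrm{cov}}}
\newcommand{\Rpav}{\calR_{\mathrm{pav}}}

\title{Proportional Representation and Average Satisfaction
under Support Monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle
\thispagestyle{plain}

\begin{abstract}
An approval-based committee selection rule is support monotone if a set of winners keeps
winning when one more voter approves the whole set. It has been open whether a rule with
this property can be proportional. We show that it can. One of our rules satisfies
proportional justified representation, even in its strong form PJR+. Another gives every
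$\ell$-cohesive group an average satisfaction above $\ell/2-1$. Both rules allow ties, and
for both a winning committee can be found in polynomial time. We also prove that no support
monotone rule can confine itself to outputs of local search PAV, or to committees that
satisfy core+.
\end{abstract}

\section{Introduction}

Proportionality in approval-based committee elections is by now well understood from the
algorithmic point of view. Aziz et al.~\cite{aziz} introduced justified representation (JR),
its extended version (EJR) and the core. Skowron et al.~\cite{source} showed that a local
search variant of Proportional Approval Voting, LS-PAV, achieves EJR and optimal average
satisfaction in polynomial time. Becker et al.~\cite{core} recently used local search to
reach the core, and a strengthening of it called core+.

Much less is known about how proportional rules can respond to a change in the ballots.
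Suppose that all members of a slate are elected, and that a voter who approved none of them
comes to approve all of them. One would expect the slate to remain elected.
S\'anchez-Fern\'andez and Fisteus~\cite{sff} formalized this requirement, which we call
\emph{support monotonicity}. Approval Voting and Satisfaction Approval Voting satisfy it, but
they are not proportional, and the standard proportional rules violate it. Whether this
conflict can be avoided is listed as an open problem by Lackner and
Skowron~\cite[Q13]{book}; see also Kehne et al.~\cite{kehne}.

We show that it can be avoided, though not for the strongest guarantees.
\begin{itemize}
\item There is a support monotone rule that satisfies PJR+~\cite{bp}, and hence proportional
justified representation (PJR)~\cite{pjr} and JR (Theorem~\ref{thm:pjr}).
\item There is a support monotone rule under which no unelected candidate could add $2n/k$ to
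the PAV score, where $n$ is the number of voters and $k$ is the committee size
(Theorem~\ref{thm:two}). It gives $\ell$-cohesive groups an average satisfaction above
$\ell/2-1$. For comparison, the guarantee of Phragm\'en's sequential rule is
$(\ell-1)/2$~\cite{degree}, and the best possible one is $\ell-1$~\cite{source}.
\item The bound $2n/k$ cannot be lowered to $n/k$ (Theorem~\ref{thm:one}). Hence no way of
selecting among the outputs of LS-PAV, or among the core+ committees, is support monotone.
\end{itemize}

Both rules identify a set of candidates that are elected in every tied outcome, and the main
step is to show that this set behaves well when approvals are added. Our notion of an
affordable set is adapted from work on priceability~\cite{ps,bp2}. That an axiom such as PJR+
survives additional approvals for winners is known (see~\cite{dp}), but this alone does not
give a support monotone rule (Example~\ref{ex:all}).

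Our results do not settle whether support monotonicity is compatible with exact EJR. Also,
our rules may output many tied committees, and the question of whether a support monotone
rule that never outputs ties can satisfy JR remains open.

\section{Preliminaries}

An \emph{election} $E$ consists of a set $N$ of $n$ voters, a set $C$ of candidates, and a
ballot $A_i\subseteq C$ for each voter $i$. The \emph{supporters} of a candidate $c$ are the
voters in $N(c)=\{i\in N : c\in A_i\}$, and we write $N(B)=\bigcup_{c\in B}N(c)$. A
\emph{committee selection rule} $\calR$ maps an election $E$ and a size $k$, $1\le k\le |C|$,
to a non-empty family $\calR(E,k)$ of $k$-element subsets of $C$, the \emph{winning
committees}.

For a voter $i$ and a set $X\subseteq C\setminus A_i$, let $E_{i+X}$ be the election obtained
from $E$ by replacing $A_i$ with $A_i\cup X$.

\begin{definition}[S\'anchez-Fern\'andez and Fisteus~\cite{sff}]\label{def:sm}
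A rule $\calR$ is \emph{support monotone} if the following two conditions hold for all $E$
and $k$, every voter $i$ and every non-empty $X\subseteq C\setminus A_i$.
\begin{description}
\item[(M1)] If some committee in $\calR(E,k)$ contains $X$, then so does some committee in
$\calR(E_{i+X},k)$.
\item[(M2)] If every committee in $\calR(E,k)$ contains $X$, then so does every committee in
$\calR(E_{i+X},k)$.
\end{description}
\end{definition}

In~\cite{sff} this axiom is called strong support monotonicity without population increase.
We do not consider the variant in which a new voter joins. Our positive results use the
condition that $X$ is disjoint from $A_i$.

\begin{definition}[Brill and Peters~\cite{bp}]\label{def:pjr}
A committee $W$ of size $k$ provides \emph{PJR+} if there is no candidate $c\notin W$ with a
group $V\subseteq N(c)$ such that
\[
|V|\ge \Big(\Big|W\cap\bigcup_{i\in V}A_i\Big|+1\Big)\cdot\frac nk .
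\]
\end{definition}

A group $V\subseteq N$ is \emph{$\ell$-cohesive} if $|V|\ge \ell n/k$ and its members approve
at least $\ell$ common candidates. Its \emph{average satisfaction}~\cite{pjr} is
$\aver{W}(V)=\frac1{|V|}\sum_{i\in V}|A_i\cap W|$. For $B\subseteq C$ and $c\notin B$ we put
\[
\pavscore(B)=\sum_{i\in N}\sum_{j=1}^{|A_i\cap B|}\frac1j,
\qquad
\gain(c,B)=\sum_{i\in N(c)}\frac1{|A_i\cap B|+1}.
\]
Thus $\gain(c,B)=\pavscore(B\cup\{c\})-\pavscore(B)$, and this quantity does not increase
when $B$ grows.

\begin{definition}
A committee $W$ of size $k$ is \emph{$\alpha$-bounded} if $\gain(c,W)<\alpha n/k$ for all
$c\notin W$. A rule is $\alpha$-bounded if all its winning committees are.
\end{definition}

For $\alpha=1$, G\"olz and Yaghoubizade~\cite{gy} call this property bounded PAV improvement.
All outputs of PAV and LS-PAV are $1$-bounded~\cite{source,gy}, and so are all core+
committees~\cite[Sect.~3]{core}. The link to average satisfaction is the following argument
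from~\cite{source}.

\begin{lemma}\label{lem:avs}
If $W$ is $\alpha$-bounded, $\alpha\ge1$, then $\aver{W}(V)>\ell/\alpha-1$ for every
$\ell$-cohesive group $V$.
\end{lemma}

\begin{proof}
If $W$ contains all common candidates of $V$, then $\aver{W}(V)\ge\ell$. Otherwise, let
$c\notin W$ be a common candidate. Comparing the arithmetic and harmonic means gives
\[
\frac{|V|}{\aver{W}(V)+1}\le\sum_{i\in V}\frac1{|A_i\cap W|+1}\le\gain(c,W)<\frac{\alpha n}{k},
\]
and the claim follows from $|V|\ge\ell n/k$.
\qed
\end{proof}

\section{Support Monotone Proportional Rules}

Our two rules come from one construction. Fix $N$, $C$ and $k$. The construction needs a
notion of an \emph{affordable} set $B\subseteq C$, a notion of a candidate $c\notin B$
\emph{having a claim} against $B$, and a size limit $K$. We use two versions.

\begin{description}
\item[Coverage version.] Let $K=k$. A set $B$ is affordable if $|N(J)|\ge |J|\cdot\frac nk$
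for all $J\subseteq B$. Candidate $c$ has a claim against $B$ if some $V\subseteq N(c)$
satisfies $|V|\ge(|B\cap\bigcup_{i\in V}A_i|+1)\cdot\frac nk$.
\item[PAV version.] Let $K=\lfloor k/2\rfloor$. A set $B$ is affordable if
$\pavscore(J)\ge |J|\cdot\frac{2n}k$ for all $J\subseteq B$. Candidate $c$ has a claim against
$B$ if $\gain(c,B)\ge\frac{2n}k$.
\end{description}

\begin{lemma}\label{lem:props}
Both versions have the following properties.
\begin{description}
\item[(P1)] The empty set is affordable, and so is every subset of an affordable set. Whether
$B$ is affordable depends only on the sets $N(b)$, $b\in B$, and $B$ stays affordable when
these sets grow.
\item[(P2)] Whether $c$ has a claim against $B$ depends only on the ballots of the supporters
of $c$. If $c$ has no claim, this remains so when candidates other than $c$ are added to $B$,
when supporters of $c$ approve further candidates, and when $c$ loses supporters.
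\item[(P3)] If $B$ is affordable and $c$ has a claim against $B$, then $B\cup\{c\}$ is
affordable.
\end{description}
\end{lemma}

\begin{proof}
Properties (P1) and (P2) can be read off the definitions. For (P3) we must check the sets
$J\cup\{c\}$ with $J\subseteq B$.

In the coverage version, let $V$ witness the claim and let $T=B\cap\bigcup_{i\in V}A_i$. No
voter in $V$ approves a member of $J\setminus T$, so
\[
|N(J\cup\{c\})|\ge |V|+|N(J\setminus T)|
\ge\big(|T|+1+|J\setminus T|\big)\frac nk\ge(|J|+1)\frac nk .
\]
In the PAV version we have $\gain(c,J)\ge\gain(c,B)\ge 2n/k$, so
$\pavscore(J\cup\{c\})\ge(|J|+1)\cdot 2n/k$.
\qed
\end{proof}

\begin{definition}\label{def:rule}
A candidate $x$ is \emph{dispensable} in $E$ if there is an affordable set
$B\subseteq C\setminus\{x\}$ with $|B|\le K$ against which $x$ has no claim. Let $D(E)$ be the
set of candidates that are not dispensable. A committee $W$ of size $k$ wins if
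$D(E)\subseteq W$ and no candidate has a claim against $W$. We denote the resulting rule by
$\Rcov$ in the coverage version and by $\Rpav$ in the PAV version.
\end{definition}

Both rules are anonymous and neutral. We will see below that winning committees exist. The
next lemma is the heart of the argument. The new approvals for $X$ may make a set affordable
that renders some $x\in X$ dispensable. But if that set really needs the new approvals, then
another member of $X$ was dispensable already.

\begin{lemma}\label{lem:key}
In both versions, the following holds for every $E$, every voter $i$ and every
$X\subseteq C\setminus A_i$.
\begin{description}
\item[(a)] $D(E_{i+X})\subseteq D(E)\cup X$.
\item[(b)] If $X\subseteq D(E)$, then $X\subseteq D(E_{i+X})$.
\end{description}
\end{lemma}

\begin{proof}
Write $E'=E_{i+X}$.

(a) Let $y\notin X$ be dispensable in $E$, as witnessed by $B$. By (P1), $B$ is affordable in
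$E'$. The supporters of $y$ are the same in both elections, so by (P2) $y$ has no claim
against $B$ in $E'$. Hence $y$ is dispensable in $E'$.

(b) Suppose that $x\in X$ is dispensable in $E'$, as witnessed by $B$. We show that some
member of $X$ is dispensable in $E$. The members of $B\setminus X$ have the same supporters
in both elections, so $B\setminus X$ is affordable in $E$ by (P1). Let $J$ be
inclusion-maximal among the sets that are affordable in $E$ and satisfy
$B\setminus X\subseteq J\subseteq B$. Note that $|J|\le K$.

Assume first that $J=B$. Since $x\notin A_i$, the supporters of $x$ in $E$ are its supporters
in $E'$ other than $i$, and these voters have the same ballots in both elections. By (P2),
$x$ has no claim against $J$ in $E$. So $x$ is dispensable in $E$.

Otherwise, pick $a\in B\setminus J$, and note that $a\in X$. By maximality, $J\cup\{a\}$ is
not affordable in $E$. By (P3), $a$ has no claim against $J$ in $E$. So $a$ is dispensable
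in~$E$.
\qed
\end{proof}

\begin{lemma}\label{lem:sm}
In either version, suppose that the following holds for all elections with $|C|>k$: there is
a winning committee, and every dispensable candidate is missing from some winning committee.
Then the rule is support monotone.
\end{lemma}

\begin{proof}
If $|C|=k$, then $C$ is the only winning committee and there is nothing to show. Let $|C|>k$.

For (M1), let $W\supseteq X$ win in $E$. In $E_{i+X}$ no candidate outside $W$ has gained a
supporter, so by (P2) there is still no claim against $W$. By Lemma~\ref{lem:key}(a),
$D(E_{i+X})\subseteq D(E)\cup X\subseteq W$. Hence $W$ wins in $E_{i+X}$.

For (M2), the assumption says that the intersection of all winning committees is exactly
$D(E)$. So (M2) is the statement of Lemma~\ref{lem:key}(b).
\qed
\end{proof}

\begin{theorem}\label{thm:pjr}
The rule $\Rcov$ is support monotone and satisfies PJR+.
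\end{theorem}

\begin{proof}
A committee provides PJR+ exactly if no candidate has a claim against it. It remains to
verify the assumption of Lemma~\ref{lem:sm}.

Take any affordable set $B$, and repeatedly add a candidate who has a claim against the
current set, until there is none. By (P3) the final set $I$ is affordable, so
$|I|\cdot n/k\le|N(I)|\le n$, that is, $|I|\le k$. The set $I$ witnesses that every candidate
outside it is dispensable, so $D(E)\subseteq I$. By (P2), every committee of size $k$ that
contains $I$ wins.

Starting from $B=\emptyset$ shows that there is a winning committee. If $x$ is dispensable,
start from a set $B$ that witnesses this. By (P2), $x$ never has a claim, so $x\notin I$. As
$|C|>k$, we can extend $I$ to size $k$ without using $x$.
\qed
\end{proof}

In the PAV version an affordable set can have more than $k$ members, so adding candidates
with claims is not enough. We use Algorithm~\ref{alg:ls}, a variant of LS-PAV~\cite{source}
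that keeps the current set affordable.

\begin{algorithm}[t]
\DontPrintSemicolon
$I\leftarrow\emptyset$\;
\While{\textrm{some} $c\in C'\setminus I$ \textrm{has} $\gain(c,I)\ge 2n/k$}{
  $I\leftarrow I\cup\{c\}$\;
  \If{$|I|>\lfloor k/2\rfloor$}{
    remove from $I$ a member $d$ that minimizes $\gain(d,I\setminus\{d\})$\;
  }
}
\Return{$I$}\;
\caption{Local search over a set of candidates $C'\subseteq C$}\label{alg:ls}
\end{algorithm}

\begin{lemma}\label{lem:ls}
Algorithm~\ref{alg:ls} stops after $O(k^2\log(k+1))$ iterations. In the PAV version, its
output $I\subseteq C'$ is affordable, $|I|\le K$, and no candidate in $C'\setminus I$ has a
claim against $I$.
\end{lemma}

\begin{proof}
The set $I$ stays affordable by (P3) and (P1). The other two properties of the output follow
from the description of the algorithm, so it remains to count the iterations.

At most $K$ iterations remove nobody. In any other iteration, $|I|=K+1$ just before the
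removal. Each voter contributes at most $1$ to $\sum_{d\in I}\gain(d,I\setminus\{d\})$, so
the removal lowers the PAV score by at most $\frac n{K+1}\le\frac{2n}{k+1}$. The iteration
as a whole therefore raises the score by at least
\[
\frac{2n}k-\frac{2n}{k+1}=\frac{2n}{k(k+1)}.
\]
The bound follows because the score never exceeds $n(1+\ln(k+1))$.
\qed
\end{proof}

\begin{theorem}\label{thm:two}
The rule $\Rpav$ is support monotone and $2$-bounded.
\end{theorem}

\begin{proof}
A committee is $2$-bounded exactly if no candidate has a claim against it. Again we verify
the assumption of Lemma~\ref{lem:sm}.

Run Algorithm~\ref{alg:ls} with $C'=C$. By Lemma~\ref{lem:ls}, its output $I$ witnesses that
every candidate outside $I$ is dispensable, so $D(E)\subseteq I$. By (P2), every committee of
size $k$ that contains $I$ wins.

Now let $x$ be dispensable, as witnessed by $B$, and let $I$ be the output for
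$C'=C\setminus\{x\}$. All candidates in $C'\setminus I$ are dispensable, and so is $x$. Hence
$D(E)\subseteq I$. The set $B\cup I$ does not contain $x$ and has at most $2K\le k$ members.
Extend it to a committee $W$ of size $k$ without using $x$. By (P2), $x$ has no claim against
$W$ because $B\subseteq W$, and no other candidate has one because $I\subseteq W$. So $W$
wins.
\qed
\end{proof}

Together with Lemma~\ref{lem:avs}, this gives the following guarantee.

\begin{corollary}
There is a support monotone rule under which every $\ell$-cohesive group has average
satisfaction greater than $\ell/2-1$.
\end{corollary}

\begin{proposition}
For both $\Rcov$ and $\Rpav$, a winning committee can be found in polynomial time.
\end{proposition}

\begin{proof}
The proofs of Theorems~\ref{thm:pjr} and~\ref{thm:two} construct a winning committee without
computing $D(E)$. For $\Rpav$ the running time is bounded by Lemma~\ref{lem:ls}. For $\Rcov$
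there are at most $k$ additions, and we only need to recognize claims. Candidate $c$ has a
claim against $B$ exactly if the submodular function
$V\mapsto\frac nk\,|B\cap\bigcup_{i\in V}A_i|-|V|$, defined on the subsets of $N(c)$, has
minimum at most $-\frac nk$. As in~\cite{bp}, this can be tested in polynomial time.
\qed
\end{proof}

The requirement $D(E)\subseteq W$ cannot be dropped from the definition of $\Rcov$.

\begin{example}\label{ex:all}
Let $k=4$, and let eight voters cast the ballots
\begin{align*}
&2\times\{a\} && 1\times\{x,p_1\} && 1\times\{x,p_3\}\\
&2\times\{d\} && 1\times\{x,p_2\} && 1\times\{x,p_4\}.
\end{align*}
Here $n/k=2$, so JR forbids two unrepresented voters with a common candidate. Every JR
committee contains $a$ and $d$. It also contains $x$, since otherwise the other two seats
leave two supporters of $x$ unrepresented.

Now let one supporter of $d$ add $X=\{a,x\}$ to her ballot. Then $\{a,p_1,p_2,p_3\}$ provides
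PJR+ and EJR. Thus the rule that outputs all PJR+ committees violates (M2), and so do its
analogues for JR, PJR and EJR. Under $\Rcov$, candidate $x$ keeps its seat, because no
affordable set contains any $p_j$.
\end{example}

Finally, we show that the factor $2$ in Theorem~\ref{thm:two} cannot be replaced by $1$, for
any rule.

\begin{theorem}\label{thm:one}
There is an $\varepsilon>0$ such that no $(1+\varepsilon)$-bounded rule satisfies (M2).
\end{theorem}

\begin{proof}
For a positive integer $s$ we define an election $E$. It has four large groups of voters
$H_1,\dots,H_4$, where $|H_h|=3s^2u_h$ and $(u_1,u_2,u_3,u_4)=(1,2,2,3)$. It also has four
small groups $F_1,F_2,G_1,G_2$ of $s$ voters each. We set $k=n=24s^2+4s$, so $n/k=1$. The
candidates form six sets, and all candidates in a set have the same supporters:
\[
\begin{array}{c@{\qquad}c@{\qquad}l}
\text{set} & \text{size} & \text{supporters}\\ \hline
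Z_1 & k+1   & H_1,\ H_2,\ G_1\\
Y_1 & k+1   & H_3,\ H_4\\
X_1 & 10s^2 & H_3,\ H_4,\ F_1,\ G_1\\
Z_2 & k+1   & H_1,\ H_3,\ G_2\\
Y_2 & k+1   & H_2,\ H_4\\
X_2 & 10s^2 & H_2,\ H_4,\ F_2,\ G_2
\end{array}
\]
For $j=1,2$, let $E_j$ be obtained from $E$ by deleting $X_j$ from the ballots of the voters
in $G_j$. The elections $E_1$ and $E_2$ are symmetric: exchange $H_2$ with $H_3$, and exchange
the indices $1$ and $2$ of the small groups and of the sets of candidates.

Call a committee $W$ of size $k$ \emph{good} if $\gain(c,W)\le1$ for all $c\notin W$. We will
prove the following for all sufficiently large $s$.
\begin{description}
\item[(i)] No good committee in $E$ contains $X_1\cup X_2$.
\item[(ii)] Every good committee in $E_1$ contains $X_1$.
\end{description}
These claims imply the theorem. Indeed, fix such an $s$. The three elections have finitely
many committees, so for some $\varepsilon>0$ all their $(1+\varepsilon)$-bounded committees
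are good. Consider a $(1+\varepsilon)$-bounded rule that satisfies (M2). By (ii) and symmetry,
all its winning committees in $E_j$ contain $X_j$. Let the voters in $G_j$ add $X_j$ one at a
time. By (M2), all winning committees in $E$ contain $X_j$. This holds for $j=1$ and for
$j=2$, which contradicts (i).

\smallskip\noindent\emph{An inequality for good committees.}
Let $W$ be good in one of the three elections. For each of the eight groups $Q$, put
$z(Q)=(|A_i\cap W|+1)/(6s^2)$, where $i\in Q$, and write $z_h=z(H_h)$. If $H_h$ supports a
candidate outside $W$, it contributes $u_h/(2z_h)$ to the gain of this candidate. A small
group $Q$ contributes $1/(6s\,z(Q))$. Every candidate is supported by exactly two large
groups, so
\[
\sum_{h=1}^4 z_h=\frac{2k+4}{6s^2}=8+\eta,\qquad\text{where }\eta=\frac{4s+2}{3s^2}.
\]
Since $\sum_h u_h=8$, it follows that
\begin{equation}\label{eq:id}
\sum_{h=1}^4\frac{u_h^2}{z_h}=8-\eta+\sum_{h=1}^4\frac{(z_h-u_h)^2}{z_h}.
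\end{equation}

Choose any candidates $c_1\in Z_1$, $c_2\in X_1\cup Y_1$, $c_3\in Z_2$ and
$c_4\in X_2\cup Y_2$ outside $W$. This is possible, as each of these four sets has more than
$k$ members. Let $p_r$ be the sum of $1/z(Q)$ over the small groups $Q$ that support $c_r$.
For $\tau\in[1,2]$, let
\[
\Lambda(\tau)=(\tau-1)\,p_1+\tau\,p_2+(2-\tau)\,p_3+(3-\tau)\,p_4 .
\]
Add up the four inequalities $\gain(c_r,W)\le1$ with the same non-negative weights $\tau-1$,
$\tau$, $2-\tau$ and $3-\tau$. These weights sum to $4$, and the weights of the two candidates
supported by $H_h$ sum to $u_h$. Hence
\[
\frac12\sum_{h=1}^4\frac{u_h^2}{z_h}+\frac{\Lambda(\tau)}{6s}\le4 .
\]
Substituting~\eqref{eq:id} and multiplying by $6s$, we get
\begin{equation}\label{eq:main}
3s\sum_{h=1}^4\frac{(z_h-u_h)^2}{z_h}+\Lambda(\tau)\le4+\frac2s
\qquad\text{for all }\tau\in[1,2].
\end{equation}
Both terms on the left are non-negative, and $z_h\le8+\eta\le10$. Therefore
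$(z_h-u_h)^2\le 20/s$ for every good committee.

\smallskip\noindent\emph{Proof of (i).}
If $X_1\cup X_2\subseteq W$, then $z_4\ge10/3$. Since $u_4=3$, this is impossible for
large~$s$.

\smallskip\noindent\emph{Proof of (ii).}
Suppose that for infinitely many $s$ there is a good committee $W$ in $E_1$ with
$X_1\not\subseteq W$. Count the members of $W$ in $Z_1$, $X_1\cup Y_1$, $Z_2$ and
$X_2\cup Y_2$, and divide the counts by $6s^2$. Pass to a subsequence on which these four
numbers converge. Since $z_h\to u_h$ for all $h$, their limits are
\[
t-1,\qquad t,\qquad 2-t,\qquad 3-t
\]
for some $t\in[1,2]$. In $E_1$ the voters in $G_1$ approve only $Z_1$. Thus, up to $o(1)$
terms,
\[
z(G_1)\le t-1,\quad z(F_1)\le\min\{t,\tfrac53\},\quad z(G_2)\le5-2t,\quad z(F_2)\le3-t .
\]
We choose $c_2$ in $X_1\setminus W$. Then $p_1=1/z(G_1)$, $p_2=1/z(F_1)$ and $p_3=1/z(G_2)$.
If $t>4/3$, then $3-t<5/3$, so $X_2\not\subseteq W$ for large $s$. In this case we choose
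$c_4$ in $X_2\setminus W$, which gives $p_4=1/z(G_2)+1/z(F_2)$. We now find a $\tau$ with
$\liminf\Lambda(\tau)>4$, contradicting~\eqref{eq:main}.

If $t\le4/3$, then $\liminf\Lambda(2)\ge\liminf\,(p_1+2p_2)\ge3+\frac32>4$.

If $4/3<t\le5/3$, then
\begin{align*}
\liminf\Lambda(2)&\ge\frac1{t-1}+\frac2t+\frac1{5-2t}+\frac1{3-t}\\
&=4+(2-t)\left(\frac1{t-1}+\frac1t-\frac2{5-2t}-\frac1{3-t}\right).
\end{align*}
The last factor decreases with $t$ and equals $3/20$ at $t=5/3$, so the right-hand side
exceeds $4$.

If $t>5/3$, then
\[
\liminf\Lambda(t)\ge\frac{t-1}{t-1}+\frac{3t}5+\frac{(2-t)+(3-t)}{5-2t}+\frac{3-t}{3-t}
=3+\frac{3t}5>4 .
\]
This proves (ii), and with it the theorem.
\qed
\end{proof}

\begin{corollary}
No support monotone rule satisfies core+, and no support monotone rule outputs only
committees that LS-PAV can return.
\end{corollary}

\begin{proof}
Such a rule would be $1$-bounded, contradicting Theorem~\ref{thm:one}.
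\qed
\end{proof}

\end{document}
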